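\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper]{geometry}
\usepackage{enumitem}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\oeta}{\overline{\eta}}
\DeclareMathOperator{\sech}{sech}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rk}[thm]{Remark}

\title[A short construction of solitary vorticity fronts]{A short construction of solitary Euler flows with piecewise constant vorticity in a channel}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider steady planar flows of an ideal fluid between two rigid walls, made up of two layers of constant vorticity. Matthies, Sewell and Wheeler found small solitary waves in this setting by a centre manifold reduction. We give an elementary proof of their theorem, with the same hypotheses and error bounds. Once a slowly varying shear flow is subtracted, the problem becomes a regular perturbation of the steady Korteweg--de Vries equation, and is solved by a contraction. We also recover their description of the streamlines.
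\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

Shear flows are the simplest steady solutions of the two-dimensional Euler equations in a channel, and it is natural to ask which of them have other steady states nearby. For smooth flows whose speed is bounded away from zero there are only further shear flows \cite{HN}. When stagnation is allowed the picture is richer. In particular, Matthies, Sewell and Wheeler \cite{MSW} showed that a \emph{vorticity front}, an interface separating two unbounded regions of constant vorticity, can carry a solitary wave.

Their proof uses spatial dynamics. Here we obtain the same result from the contraction mapping and inverse function theorems, the Fredholm alternative, and an estimate for the ODE $w''-\kappa^2w=f$.

\subsection{The problem}

Fix $h\in(0,1)$ and vorticities $\omega_0,\omega_1\in\R$ with $\omega_0-\omega_1=1$. An unknown \emph{interface} $Y=h+\eta(X)$, with $\eta\in C^2(\R)$, divides the channel $\R\times(0,1)$ into layers
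\[
\Omega_0=\{0<Y<h+\eta(X)\},\qquad \Omega_1=\{h+\eta(X)<Y<1\}.
\]
The velocity components $U,V\in C^1(\overline{\Omega_0})\cap C^1(\overline{\Omega_1})\cap C^0(\R\times[0,1])$ are required to solve
\begin{subequations}\label{eqn:euler}
\begin{alignat}{2}
U_X+V_Y&=0&\qquad&\text{in }\Omega_0\cup\Omega_1,\label{eqn:div}\\
U_Y-V_X&=\omega_i&&\text{in }\Omega_i,\ i=0,1,\label{eqn:curl}\\
V&=0&&\text{on }Y=0\text{ and }Y=1,\label{eqn:walls}\\
V&=\eta_XU&&\text{on }Y=h+\eta(X).\label{eqn:kin}
\end{alignat}
\end{subequations}
Throughout, membership of $C^n$ includes boundedness of the derivatives up to order $n$. A solution is \emph{localised} if $\eta\to0$ as $|X|\to\infty$. Zeros of $(U,V)$ are \emph{stagnation points}, and a curve of zeros of $U$ is a \emph{critical layer}.

\subsection{Main results}

Let
\[
c_*=h(1-h),\qquad U_i^*(Y)=\omega_i(Y-h)+c_*,
\]
and let $U^*$ be the shear flow equal to $U_0^*$ for $Y\le h$ and to $U_1^*$ for $Y\ge h$. The following is \cite[Theorem~1.1]{MSW}, with the conclusion $\eta^\eps\in C^N(\R)$ improved to analyticity.

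\begin{thm}\label{thm:main}
Suppose that $\theta:=(3h-1)\omega_0-(3h-2)\omega_1\ne0$, and define
\begin{align*}
\oeta^\eps(X)&=-\frac{3\eps}{\theta}\sech^2\Big(\frac{\sqrt{3\eps}}{2h(1-h)}X\Big),\\
\overline U^\eps(X,Y)&=\begin{cases}
U_0^*(Y)+\eps-(1-h)\oeta^\eps(X)&\text{for }0\le Y\le h+\oeta^\eps(X),\\
U_1^*(Y)+\eps+h\oeta^\eps(X)&\text{for }h+\oeta^\eps(X)\le Y\le1,
\end{cases}\\
\overline V^\eps(X,Y)&=-\int_0^Y\overline U^\eps_X(X,\tilde Y)\,d\tilde Y.
\end{align*}
For every sufficiently small $\eps>0$, \eqref{eqn:euler} has a localised solution $(U^\eps,V^\eps,\eta^\eps)$ with
\begin{equation}\label{eqn:bounds}
\|U^\eps-\overline U^\eps\|_{L^\infty}=\Oh(\eps^2),\quad
\|V^\eps-\overline V^\eps\|_{L^\infty}=\Oh(\eps^{5/2}),\quad
\|\eta^\eps-\oeta^\eps\|_{L^\infty}=\Oh(\eps^2).
\end{equation}
The function $\eta^\eps$ is real-analytic, as are $U^\eps$ and $V^\eps$ away from the interface. In the variable $X$, the functions $U^\eps,\eta^\eps$ are even and $V^\eps$ is odd, and $(U^\eps,V^\eps)\to(U^*+\eps,0)$ uniformly as $|X|\to\infty$.
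\end{thm}

\begin{rk}
We have corrected two misprints in the arXiv statement of \cite[Theorem~1.1]{MSW}. Firstly, $U^*$ is printed there in place of the branches $U_i^*$, which are what the proof in \cite{MSW} uses. Taken literally, this would give $\overline U^\eps$ a jump of order $\eps$, so that no continuous $U^\eps$ could satisfy \eqref{eqn:bounds}. Secondly, the minus sign in $\overline V^\eps$ is omitted. It is forced by \eqref{eqn:div}, and agrees with the expansion of $v^\eps$ in \cite[Section~4.3]{MSW}.
\end{rk}

Although our subject is Theorem~\ref{thm:main}, we also check that the qualitative conclusions of \cite{MSW} remain available without a centre manifold.

\begin{thm}\label{thm:pattern}
For small $\eps$, the solutions we construct satisfy $\theta\eta^\eps<0$ on $\R$ and $\theta\eta^\eps_X>0$ for $X>0$. They have exactly one stagnation point $P$ in the open channel.
\begin{enumerate}[label=\rm(\alph*)]
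\item If $\omega_0\neq1-h$, the critical layer is unbounded and there is no stagnation on the walls. The point $P$ lies in $\Omega_1$ if $\omega_0<1-h$, and in $\Omega_0$ otherwise. It is a centre if $\theta(1-h-\omega_0)>0$, and a saddle otherwise.
\item If $\omega_0=1-h$, the critical layer is bounded and $P$ is a centre, lying in $\Omega_1$ if $\theta>0$ and in $\Omega_0$ otherwise. The only other stagnation points are two saddles on the wall nearest to $P$, and a streamline through the fluid joins them.
\end{enumerate}
\end{thm}

\subsection{Related work}

The only earlier proof of Theorem~\ref{thm:main} known to us is that of \cite{MSW}. There \eqref{eqn:euler} is flattened and written as a quasilinear evolution equation in $X$, to which the centre manifold theorem of Mielke \cite{Mielke} is applied. This calls for a spectral analysis, resolvent estimates and a spectral projection, followed by an expansion of the reduced vector field and a persistence argument for its homoclinic orbit. Of these steps we keep only a flattening and the standard Lemma~\ref{lem:L}, a version of which appears in \cite[Appendix~A]{MSW} within an argument of Kirchg\"assner. The cubic in \eqref{eqn:cubic} is also found in \cite[Section~3.2]{MSW}, where it is used to count equilibria.

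Doak, Matthies, Sewell and Wheeler \cite{DMSW} have since constructed large periodic waves for the same problem. They observe that free boundary regularity theory makes the interface analytic wherever it does not stagnate, so that this property is not new in itself. Chen, Walsh and Wheeler \cite{CWW} treat related two-layer flows with a different centre manifold theorem.

Constructing solitary waves by a long-wave scaling and a perturbation argument goes back at least to Friedrichs and Hyers \cite{FH}; see also Beale \cite{Beale}. Our argument is closest in spirit to those of Friesecke and Pego \cite{FP} for lattices and of Stefanov and Wright \cite{SW} for the Whitham equation, where a rescaled Fourier multiplier is compared with its Korteweg--de Vries (KdV) limit. Exponentially weighted Wiener algebras were used for vortex sheets by Duchon and Robert \cite{DR}. What we add is a formulation of \eqref{eqn:euler} in which the KdV nonlinearity is visible from the start, and all the remainders are controlled by one ODE estimate.

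\subsection{Outline of the paper}

Section~\ref{sec:prelims} introduces a family of shear flows and the function spaces. In Section~\ref{sec:reform} we subtract, at each $X$, the shear flow with the same interface height, and then rescale. Theorem~\ref{thm:main} is proved in Section~\ref{sec:fixed}. Section~\ref{sec:pattern}, which is not needed for that proof, establishes Theorem~\ref{thm:pattern}.

\section{Preliminaries}\label{sec:prelims}

All implied constants depend only on $h$ and $\omega_0$. Note that $\theta=\omega_1+3h-1$. We write
\[
g(Y,H)=\min(Y,H)-YH,\qquad g_0=g(\,\cdot\,,h),
\]
so that $g$ is the Dirichlet Green's function of $-\partial_Y^2$ on $(0,1)$.

\subsection{Shear flows}

The shear flow with interface height $h+\eta$ and the same total flux as $U^*+\eps$ has stream function
\[
S(Y,\eta)=\tfrac12\omega_1(Y-h)^2+(c_*+\eps)(Y-h)-(1-Y)\big(h\eta+\tfrac12\eta^2\big)+\tfrac12\min(Y-h-\eta,0)^2.
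\]
This is continuously differentiable, and polynomial on either side of $Y=h+\eta$. Differentiation gives
\begin{align}
S_\eta&=-g(Y,h+\eta),\label{eqn:Seta}\\
S_Y&=\begin{cases}
U_0^*(Y)+\eps-(1-h)\eta+\frac12\eta^2&\text{for }Y\le h+\eta,\\
U_1^*(Y)+\eps+h\eta+\frac12\eta^2&\text{for }Y\ge h+\eta,
\end{cases}\label{eqn:SY}
\end{align}
while substitution gives
\begin{equation}\label{eqn:cubic}
S(h+\eta,\eta)=\eps\eta+\tfrac12\theta\eta^2+\tfrac12\eta^3.
\end{equation}

\subsection{Function spaces}

Let $E=C^0([0,h])\times C^0([h,1])$, with the supremum norm $|\cdot|_\infty$. We view its elements as functions of $y\in[0,1]$ which may jump at $h$. Let
\[
E_2=\{w\in C^1([0,1])\mid w''\in E,\ w(0)=w(1)=0\},
\]
normed by $|w|_\infty+|w'|_\infty+|w''|_\infty$. For $\mathcal B=\R$, $E$ or $E_2$, let $A(\mathcal B)$ be the Banach space of functions $f\colon\R\to\mathcal B$ of the form
\[
f(x)=\int_\R\hat f(k)e^{ikx}\,dk,\qquad \|f\|_{A(\mathcal B)}=\int_\R e^{|k|}\,\|\hat f(k)\|_{\mathcal B}\,dk<\infty,
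\]
where $\hat f$ is Bochner integrable with values in the complexification of $\mathcal B$. We put $A=A(\R)\subset A(E)$, and define $A_2\subset A$ in the same way using the weight $(1+|k|)^2e^{|k|}$.

We need two facts about these spaces. Firstly, both weights are submultiplicative, so $A$, $A_2$ and $A(E)$ are Banach algebras, and multiplication by an element of $E$ is bounded on $A(E)$. Secondly, $|k|^n\le n!\,e^{|k|}$ implies
\begin{equation}\label{eqn:embed}
\sup_x\|\partial_x^nf(x)\|_{\mathcal B}\le n!\,\|f\|_{A(\mathcal B)}\qquad\text{for all }n\ge0.
\end{equation}
Thus $f$ is real-analytic in $x$. By the Riemann--Lebesgue lemma, each $\partial_x^nf$ tends to zero as $|x|\to\infty$.

\section{Reformulation}\label{sec:reform}

\subsection{Subtracting the local shear flow}

We look for a solution of the form
\begin{equation}\label{eqn:ansatz}
(U,V)=(\Psi_Y,-\Psi_X),\qquad \Psi(X,Y)=S(Y,\eta(X))+W(X,Y).
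\end{equation}

\begin{lem}\label{lem:W}
Suppose that $\eta\in C^2(\R)$ and $W\in C^2(\overline{\Omega_0})\cap C^2(\overline{\Omega_1})\cap C^1(\R\times[0,1])$ satisfy $0<h+\eta<1$, that $W$ vanishes on the walls, and that
\begin{subequations}\label{eqn:W}
\begin{alignat}{2}
\Delta W&=g(Y,h+\eta)\eta_{XX}+g_H(Y,h+\eta)\eta_X^2&\qquad&\text{in }\Omega_0\cup\Omega_1,\label{eqn:W:pde}\\
W&=-\big(\eps\eta+\tfrac12\theta\eta^2+\tfrac12\eta^3\big)&&\text{on }Y=h+\eta(X).\label{eqn:W:int}
\end{alignat}
\end{subequations}
Then \eqref{eqn:ansatz} defines a solution of \eqref{eqn:euler}.
\end{lem}
\begin{proof}
The function $\Psi$ has the regularity assumed of $W$. By \eqref{eqn:Seta} and \eqref{eqn:SY}, the Laplacian of $S(Y,\eta(X))$ in $\Omega_i$ is $\omega_i-\partial_X\big(g(Y,h+\eta)\eta_X\big)$. Hence $\Delta\Psi=\omega_i$, and \eqref{eqn:div}--\eqref{eqn:curl} hold. As $g$ vanishes for $Y=0,1$, \eqref{eqn:Seta} gives \eqref{eqn:walls}. Finally, \eqref{eqn:cubic} and \eqref{eqn:W:int} give $\Psi(X,h+\eta(X))=0$, whose derivative is \eqref{eqn:kin}.
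\end{proof}

\subsection{Rescaling and flattening}

Set $\mu_0=c_*^2/3$, $\delta=\sqrt{\eps/\mu_0}$ and $\chi(y)=y(1-y)/c_*$, and introduce new variables by
\begin{equation}\label{eqn:coords}
x=\delta X,\qquad \eta(X)=\eps a(x),\qquad Y=y+\eps a(x)\chi(y),\qquad W(X,Y)=\eps\delta^2w(x,y).
\end{equation}
If $\eps\sup|a|<c_*$, then $(x,y)\mapsto(X,Y)$ is a diffeomorphism of the closed channel which takes $y=h$ to the interface. The chain rule reads
\begin{equation}\label{eqn:chain}
\partial_Y=J^{-1}\partial_y,\qquad\partial_X=\delta(\partial_x-p\,\partial_y),\qquad\text{where}\quad J=1+\eps a\chi',\quad p=\eps a'\chi/J.
\end{equation}
Multiplied by $J^3/(\eps\delta^2)$, equation \eqref{eqn:W:pde} therefore becomes
\[
Jw_{yy}-J_yw_y+\delta^2J^3\big(w_{xx}-2pw_{xy}+p^2w_{yy}+(pp_y-p_x)w_y\big)=J^3\big(ga''+\eps g_H(a')^2\big).
\]
Here $g$ and $g_H$ are evaluated at $(Y,H)=(y+\eps a\chi,h+\eps a)$, with $g=Y(1-H)$ for $y<h$ and $g=H(1-Y)$ for $y>h$.

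The factor $J^3$ clears all denominators. Both sides are thus polynomials, with coefficients in $E$, in $\eps$, $\delta$ and the entries of
\[
Z=(a,\ a',\ a'',\ w_y,\ w_{yy},\ \delta w_{xy},\ \delta^2w_{xx}),
\]
and they vanish when $Z=0$. The terms without a factor of $\eps$ are found by putting $J=1$, $p=0$ and $g=g_0$. Consequently \eqref{eqn:W} is equivalent to
\begin{subequations}\label{eqn:flat}
\begin{align}
w_{yy}+\delta^2w_{xx}&=g_0(y)a''+\eps R(\eps,\delta,Z)\qquad\text{for }y\ne h,\label{eqn:flat:pde}\\
w(\,\cdot\,,h)&=-\mu_0\big(a+\tfrac12\theta a^2+\tfrac12\eps a^3\big),\label{eqn:flat:int}
\end{align}
\end{subequations}
where $R$ is a fixed polynomial with coefficients in $E$ and $R(\eps,\delta,0)=0$. Each term contains an even number of $x$ derivatives, so $R$ is even in $x$ whenever $a$ and $w$ are. Nothing else about $R$ will be used.

\section{The fixed point argument}\label{sec:fixed}

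\subsection{Analysis of the linear operators}

We begin by inverting the left-hand side of \eqref{eqn:flat:pde}, uniformly in $\delta$.

\begin{lem}\label{lem:G}
For each $\delta>0$ there are a linear map $G\colon A(E)\to A(E_2)$ and a Fourier multiplier $M$ with symbol at least $1$, both preserving evenness in $x$, with the following properties.
\begin{enumerate}[label=\rm(\alph*)]
\item\label{G:a} The function $w=Gf$ solves $w_{yy}+\delta^2w_{xx}=f$, and
\[
\|w\|_{A(E_2)}+\|\delta w_{xy}\|_{A(E)}+\|\delta^2w_{xx}\|_{A(E)}\le8\|f\|_{A(E)}.
\]
\item\label{G:b} For $b\in A$ we have $G(g_0b)(\,\cdot\,,h)=-\mu_0M^{-1}b$.
\item\label{G:c} For $b\in A_2$ and $f\in A(E)$ we have
\[
\|(M-1)b\|_A\le\delta^2\|b\|_{A_2},\qquad\|M(Gf)(\,\cdot\,,h)\|_A\le8\|f\|_{A(E)}.
\]
\end{enumerate}
\end{lem}
\begin{proof}
Given $\varphi\in E$ and $\kappa\ne0$, extend $\varphi$ to an odd $2$-periodic function and let
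\[
v(y)=(G_\kappa\varphi)(y)=-\frac1{2|\kappa|}\int_\R e^{-|\kappa||y-t|}\varphi(t)\,dt.
\]
Then $v''-\kappa^2v=\varphi$. Since $v$ is odd and $2$-periodic, it vanishes at $0$ and $1$, and so lies in $E_2$. The formula shows that $\kappa^2|v|_\infty$ and $|\kappa||v'|_\infty$ are at most $|\varphi|_\infty$. The equation then gives $|v''|_\infty\le2|\varphi|_\infty$, and $|v|_\infty\le|v'|_\infty\le|v''|_\infty$ because $v$ and $v'$ both have zeros in $[0,1]$. Altogether,
\begin{equation}\label{eqn:ode}
(1+\kappa^2)|v|_\infty+(1+|\kappa|)|v'|_\infty+|v''|_\infty\le8|\varphi|_\infty.
\end{equation}
The operator $G_\kappa\colon E\to E_2$ is real, and is even and continuous in $\kappa\neq0$. We define $G$ by $\widehat{Gf}(k)=G_{\delta k}\hat f(k)$, and \ref{G:a} follows on integrating \eqref{eqn:ode} against $e^{|k|}$.

Next we apply $G_\kappa$ to the uniformly convergent series
\[
g_0(y)=\sum_{n\ge1}\frac{2\sin(n\pi h)}{n^2\pi^2}\sin(n\pi y),
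\]
and find
\[
-(G_\kappa g_0)(h)=\mu(\kappa):=\sum_{n\ge1}\frac{2\sin^2(n\pi h)}{n^2\pi^2(n^2\pi^2+\kappa^2)}.
\]
By Parseval's identity, $\mu(0)=\int_0^1g_0^2\,dy=c_*^2/3=\mu_0$. Comparing the series for $\mu(\kappa)$ and $\mu(0)$ term by term gives
\begin{equation}\label{eqn:symbol}
1\le\frac{\mu_0}{\mu(\kappa)}\le1+\kappa^2\qquad\text{for all }\kappa\in\R.
\end{equation}
Let $M$ have symbol $\mu_0/\mu(\delta k)$. Then \ref{G:b} holds by definition, and \ref{G:c} follows from \eqref{eqn:symbol} and \eqref{eqn:ode}.
\end{proof}

If we drop the terms with a factor of $\eps$ and replace $M$ by $1$, then Lemma~\ref{lem:G}\ref{G:b} turns \eqref{eqn:flat} into the steady KdV equation $a''=a+\frac12\theta a^2$. This has the solution
\[
a_0(x)=-\frac3\theta\sech^2\frac x2,\qquad \hat a_0(k)=-\frac{6k}{\theta\sinh(\pi k)}.
\]
Notice that $a_0\in A_2$ and $\oeta^\eps(X)=\eps a_0(\delta X)$.

\begin{lem}\label{lem:L}
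The operator $Lb=b''-b-\theta a_0b$ is an isomorphism from the even functions in $A_2$ to the even functions in $A$.
\end{lem}
\begin{proof}
Clearly $\partial_x^2-1$ is such an isomorphism. We claim that $b\mapsto a_0b$ is compact from $A_2$ to $A$. Choose $\varphi_n\in C_c^\infty(\R)$ converging to $\hat a_0$ in $L^1(e^{|k|}dk)$. On the Fourier side, our map is the limit in operator norm of the maps $\hat b\mapsto\varphi_n*(1_{[-n,n]}\hat b)$. Each of these sends the unit ball to a bounded subset of $C^1(\R)$ with a common compact support, and so is compact by Arzel\`a--Ascoli. This proves the claim.

By the Fredholm alternative, it remains to show that an even $b\in A_2$ with $Lb=0$ is zero. Since $La_0'=0$, the Wronskian $b'a_0'-ba_0''$ is constant, and it vanishes at infinity. At $x=0$ we have $b'=0$ and $a_0''=3/(2\theta)\neq0$, so $b(0)=0$ too. Uniqueness for the ODE $Lb=0$ gives $b=0$.
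\end{proof}

\subsection{Applying the contraction mapping theorem}

\begin{prop}\label{prop:exist}
For all sufficiently small $\eps>0$, \eqref{eqn:flat} has a solution $(a,w)\in A_2\times A(E_2)$ which is even in $x$ and satisfies
\[
\|a-a_0\|_{A_2}=\Oh(\eps),\qquad\|w\|_{A(E_2)}=\Oh(1).
\]
\end{prop}
\begin{proof}
Let $\mathcal W\subset A_2\times A(E)$ and $\mathcal X\subset A\times A(E)$ be the closed subspaces of pairs which are even in $x$. For $(a,f)\in\mathcal W$, put $w=G(g_0a''+f)$ and $R=R(\eps,\delta,Z)$. Then \eqref{eqn:flat:pde} says that $f=\eps R$. By Lemma~\ref{lem:G}\ref{G:b}, equation \eqref{eqn:flat:int} says that
\[
a''=M\big(a+\tfrac12\theta a^2+\tfrac12\eps a^3+\mu_0^{-1}(Gf)(\,\cdot\,,h)\big).
\]
Inserting the first of these into the second, we arrive at the equivalent system
\[
\begin{pmatrix}a''-a-\frac12\theta a^2\\ f\end{pmatrix}
=\eps\begin{pmatrix}\eps^{-1}(M-1)\big(a+\frac12\theta a^2\big)+\frac12M(a^3)+\mu_0^{-1}M(GR)(\,\cdot\,,h)\\ R\end{pmatrix},
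\]
which we abbreviate to $\mathcal F(a,f)=\eps\mathcal R_\eps(a,f)$.

Let $\eps\le1$, and recall that $\delta^2=\eps/\mu_0$. By Lemma~\ref{lem:G}, the linear maps
\begin{alignat*}{2}
(a,f)&\mapsto Z&\qquad&\text{from }\mathcal W\text{ to }A(E)^7,\\
b&\mapsto\eps^{-1}(M-1)b\quad\text{and}\quad b\mapsto Mb&&\text{from }A_2\text{ to }A,\\
f&\mapsto M(Gf)(\,\cdot\,,h)&&\text{from }A(E)\text{ to }A
\end{alignat*}
are bounded independently of $\eps$. The map $\mathcal R_\eps\colon\mathcal W\to\mathcal X$ is built from these and from polynomials in the algebras $A_2$ and $A(E)$. It is therefore bounded and Lipschitz on bounded sets, uniformly in $\eps$.

The polynomial map $\mathcal F\colon\mathcal W\to\mathcal X$ does not depend on $\eps$. It vanishes at $(a_0,0)$, where its derivative $(b,f)\mapsto(Lb,f)$ is invertible by Lemma~\ref{lem:L}. The inverse function theorem provides a Lipschitz local inverse $\mathcal F^{-1}$, defined on a closed ball about $0\in\mathcal X$, with $\mathcal F^{-1}(0)=(a_0,0)$. For small $\eps$, the map $\eps\mathcal R_\eps\circ\mathcal F^{-1}$ is a contraction of this ball into itself, and its fixed point $\zeta$ is $\Oh(\eps)$. Then $(a,f)=\mathcal F^{-1}(\zeta)=(a_0,0)+\Oh(\eps)$ solves the system, and Lemma~\ref{lem:G}\ref{G:a} gives the bound on $w$.
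\end{proof}

\subsection{Regularity and estimates}

From now on we omit the superscript $\eps$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $(a,w)$ from Proposition~\ref{prop:exist}, and define $\eta,W,U,V$ by \eqref{eqn:coords} and \eqref{eqn:ansatz}. By \eqref{eqn:embed}, $\eta$ is real-analytic, and uniformly in $X$ we have
\begin{equation}\label{eqn:etaest}
\eta-\oeta=\Oh(\eps^2),\qquad\eta_X-\oeta_X=\Oh(\eps^{5/2}),\qquad \eta_X=\Oh(\eps^{3/2}),\qquad\eta_{XX}=\Oh(\eps^2).
\end{equation}
Likewise, $w$ is a smooth function of $x$ with values in $E_2$. It therefore vanishes on the walls, is $C^1$ on the closed channel, and is $C^2$ up to the boundary on each side of $y=h$, with all these derivatives $\Oh(1)$. Hence Lemma~\ref{lem:W} applies, and $(U,V,\eta)$ solves \eqref{eqn:euler}. Moreover, by \eqref{eqn:coords} and \eqref{eqn:chain},
\begin{equation}\label{eqn:West}
W_Y=\Oh(\eps^2),\qquad W_{YY}=\Oh(\eps^2),\qquad W_X=\Oh(\eps^{5/2}).
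\end{equation}
The function $\Psi-\frac12\omega_iY^2$ is harmonic in $\Omega_i$ and constant on the adjacent wall, so $U$ and $V$ are real-analytic away from the interface. The parities follow from the evenness of $a$ and $w$.

Finally, $\overline V=(\min(Y,h+\oeta)-hY)\oeta_X$, and so \eqref{eqn:Seta} and \eqref{eqn:SY} give
\begin{alignat*}{2}
U&=S_Y(Y,\eta)+W_Y,&\qquad V&=g(Y,h+\eta)\eta_X-W_X,\\
\overline U&=S_Y(Y,\oeta)-\tfrac12\oeta^2,&\overline V&=g(Y,h+\oeta)\oeta_X+Y\oeta\,\oeta_X.
\end{alignat*}
Since $S_Y$ and $g$ are Lipschitz, \eqref{eqn:bounds} follows from \eqref{eqn:etaest} and \eqref{eqn:West}. As $a$, $w$ and their first derivatives decay, $\eta\to0$ and $(U,V)\to(U^*+\eps,0)$ uniformly as $|X|\to\infty$.
\end{proof}

\section{Streamline patterns}\label{sec:pattern}

We now prove Theorem~\ref{thm:pattern}. In \cite{MSW}, monotonicity of the interface comes from the reduced ODE. We use instead the classical device of dividing by a positive supersolution \cite{PW}. Once the sign of $V$ is known, we broadly follow \cite[Section~5]{MSW}; see also \cite{Wahlen}. By \eqref{eqn:SY} and \eqref{eqn:West},
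\begin{equation}\label{eqn:Ulayers}
U=U_i^*+\eps+(h-1+i)\eta+\Oh(\eps^2),\qquad U_Y=\omega_i+\Oh(\eps^2)\qquad\text{in }\overline{\Omega_i},\ i=0,1.
\end{equation}
In particular, $U>0$ on the interface.

\subsection{The sign of the vertical velocity}

\begin{prop}\label{prop:sign}
For small $\eps$, we have $\theta V>0$ in $(0,\infty)\times(0,1)$.
\end{prop}
\begin{proof}
On $0\le x\le3$, the function $\theta a_0'$ is at least a positive multiple of $x$, while $a'-a_0'=\Oh(\eps x)$ by evenness. Thus
\begin{equation}\label{eqn:core}
\theta\eta_X>0\qquad\text{for }0<\delta X\le3.
\end{equation}
Let $[\,\cdot\,]$ denote the value just above the interface minus the value just below. Differentiating $[U]=[V]=0$ along the interface and using \eqref{eqn:div}--\eqref{eqn:curl}, we find
\begin{equation}\label{eqn:jump}
[V_Y]=-\frac{\eta_X}{1+\eta_X^2}.
\end{equation}
The function $B=g(Y,h+\eta)+\eps^{3/2}(2-Y^2)\ge\eps^{3/2}$ has $[B_Y]=-1$, and satisfies $\Delta B=g_H\eta_{XX}-2\eps^{3/2}<0$ in each layer. On the interface, \eqref{eqn:Ulayers} gives
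\begin{equation}\label{eqn:tail}
U-B=\eps\big(1-3\sech^2(\delta X/2)\big)+\Oh(\eps^{3/2})>0\qquad\text{for }\delta X\ge3.
\end{equation}

Suppose that $\theta V$ is negative somewhere in the half-channel $X>0$. Since $V$ vanishes on its boundary and at infinity, $\theta V/B$ attains a negative minimum $-t$ at an interior point $Q$. Then $\theta V+tB\ge0$, with equality at $Q$. This function is strictly superharmonic in each layer, so $Q$ lies on the interface. There $\theta\eta_X=-tB/U<0$ by \eqref{eqn:kin}, and hence
\[
0\le[\theta V_Y+tB_Y]=\frac{tB}{U(1+\eta_X^2)}-t.
\]
So at $Q$ we have both $\theta\eta_X<0$ and $B\ge U$, contradicting \eqref{eqn:core} or \eqref{eqn:tail}.

Therefore $\theta V\ge0$ for $X>0$. By \eqref{eqn:core}, \eqref{eqn:kin} and the strong maximum principle, the inequality is strict inside each layer. At a zero of $V$ on the interface with $X>0$, the Hopf lemma would give $\theta[V_Y]>0$, whereas \eqref{eqn:kin} and \eqref{eqn:jump} give $[V_Y]=0$.
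\end{proof}

\subsection{Critical layers and stagnation points}

\begin{proof}[Proof of Theorem~\ref{thm:pattern}]
The claims about $\eta$ follow from Proposition~\ref{prop:sign}, \eqref{eqn:kin}, and the evenness and decay of $\eta$. Reflecting the flow in $Y=\frac12$ replaces $(h,\omega_0,\omega_1)$ by $(1-h,-\omega_1,-\omega_0)$. This reverses the signs of $\theta$ and $1-h-\omega_0$, and preserves \eqref{eqn:Ulayers} and Proposition~\ref{prop:sign}. We may therefore assume that either $\omega_0<1-h$, or else $\omega_0=1-h$ and $\theta=2h-1>0$.

In both cases \eqref{eqn:Ulayers} shows that $U_Y<0$ in $\overline{\Omega_1}$ and $U>0$ in $\overline{\Omega_0}$, where in the second case we use $\eta<0$. The zero set of $U$ is thus a continuous graph $Y=Y_*(X)$, lying above the interface, over the set $I=\{X\mid U(X,1)\le0\}$. Here
\[
U(X,1)=(1-h)(\omega_0-1+h)+\eps+h\eta(X)+\Oh(\eps^2).
\]

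If $\omega_0<1-h$ this is always negative, so $I=\R$ and there is no stagnation on the walls. If $\omega_0=1-h$, then $U(0,1)=\eps(1-3h/\theta)+\Oh(\eps^2)<0$, so that $Y_*(0)=1-\Oh(\eps)$, while $U(X,1)\to\eps$ at infinity. By the Hopf lemma, $U_X(X,1)=-V_Y(X,1)>0$ for $X>0$. Hence $I=[-X_*,X_*]$ for some $X_*>0$, and the stagnation points on the walls are $(\pm X_*,1)$. They are saddles, since $\det D^2\Psi=-U_X^2<0$ there.

In either case, Proposition~\ref{prop:sign} leaves $P=(0,Y_*(0))$ as the only interior stagnation point. At $P$ we have $U_X=0$ by evenness and $\theta V_X>0$ by the Hopf lemma, so $\det D^2\Psi=-U_YV_X$ has the sign of $\theta$. Thus $P$ is a centre if $\theta>0$ and a saddle if $\theta<0$.

It remains to join the two saddles when $\omega_0=1-h$. On $\overline{\Omega_1}$, let
\[
\Phi(X,Y)=\int_0^1U\big(X,1-s(1-Y)\big)\,ds,\qquad\text{so that}\quad(1-Y)\Phi=\Psi(X,1)-\Psi(X,Y).
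\]
Then $\Phi_Y<0$ and $\Phi(X,1)=U(X,1)$. Also $\Phi>0$ on the interface, as $\Psi=0$ there and $\Psi(X,1)=\frac12h(1-h)^2+\eps(1-h)$. The zero set of $\Phi$ is therefore a continuous graph over $[-X_*,X_*]$ which meets the wall exactly at its ends. Along it $\Psi$ is constant, and away from its ends $U>\Phi=0$ because $U_Y<0$. This is the required streamline.
\end{proof}

\end{document}
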